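\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\lm}{{\lambda}}
\newcommand{\ph}{{\varphi}}

\begin{document}
\title{Optimal eigenvalue asymptotics on planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal bounds for the large eigenvalues $\lm_n$ of the Laplacian on a planar graph in terms of the ordered vertex degrees $d_n\to\infty$. They are $d_n-\rho_3(d_n)\le\lm_n\le d_n+\rho_4(d_n)$, without error term, where $\rho_3(k)$ and $\rho_4(k)$ are the spectral radii of the $k$-regular tessellations by triangles and by squares. The bounds extend to Schr\"odinger operators if the degree is at least six outside of a finite set, and six cannot be replaced by five. The proof compares Green functions by cutting the graph open along ladders.
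\end{abstract}
\maketitle

\section{Introduction}

Large vertex degree in a planar graph acts as negative curvature. Its effect on the geometry is described in \cite{BP,K2}. On the spectral side, Keller \cite{K1} showed that the Laplacian of a tessellation has purely discrete spectrum when the curvature tends to $-\infty$. The eigenvalues $\lm_n$ are then asymptotic to the increasingly ordered degrees $d_n$, see \cite{G,BGK1}. Bonnefont, Gol\'enia and Keller \cite[Theorem~1.3]{BGK2} refined this to
\begin{equation}\label{e:old}
d_n-2\sqrt{d_n}-o(\sqrt{d_n})\le\lm_n\le d_n+2\sqrt{d_n}+o(\sqrt{d_n}).
\end{equation}
Their proof compares the graph with a spanning tree and in fact gives a bounded error depending on the graph. It allows for non-negative potentials, provided $\deg\ge7$ outside of a finite set or $\deg\ge6$ outside of one vertex. They ask which of their results survive if $\deg\ge6$ outside of a finite set.

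In this paper we replace both sides of \eqref{e:old} by the best possible functions of $d_n$, see Theorems~\ref{t:main} and~\ref{t:optimal}. The answer is not symmetric. The lower bound is governed by regular triangulations and the upper bound by regular quadrangulations. We need only $\deg\ge6$ outside of a finite set, which answers the question above for the eigenvalue asymptotics, and we allow for potentials which are unbounded from below. For $\deg\ge5$ even \eqref{e:old} can fail, see Theorem~\ref{t:five}.

Behind these results lies an extremal property of the regular tessellations, Theorem~\ref{t:patch}. The closest earlier work here is by Dvo\v r\'ak and Mohar \cite{DM}. For planar graphs of maximal degree $k$ they bound the spectral radius by $\sqrt{8k}+O(1)$, and by $2\sqrt k+O(1)$ in the absence of separating $4$-cycles. For $k$-regular tessellations with faces of length at least $p\ge4$ they obtain $2\sqrt{k-1}+2/(p-3)$. Since we aim at an exact bound, we do not estimate the spectral radius directly. Instead we remove the irregularities of a graph one at a time without decreasing its Green function.

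The remainder of the introduction contains the definitions and the results. Sections~\ref{s:patches} and~\ref{s:regular} collect what we need about finite plane graphs and regular tessellations. The comparison of Green functions is carried out in Section~\ref{s:cut} and adapted to an exceptional finite set in Section~\ref{s:rings}. The spectral theorems are proven in Section~\ref{s:spectral}.

\subsection{Set up and definitions}
All graphs are simple, and paths do not repeat vertices. As in \cite{BGK2}, a \emph{planar graph} $G=(V,E)$ is infinite, connected and embedded in $\R^2$ such that compact sets meet finitely many edges. Functions are real valued, and inequalities between operators refer to the quadratic forms on finitely supported functions.

For a graph $X$ we denote the adjacency operator by $A_X$ and its norm by $\rho(X)$. The \emph{Green function} at $\lm>0$ is
\[
g_X(x,y)=\sum_{n\ge0}\lm^{-n-1}A_X^n(x,y)\in[0,\infty].
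\]
For finite $X$ it is finite on the whole diagonal if and only if $\lm>\rho(X)$, and then it is the kernel of $(\lm-A_X)^{-1}$. If $X$ is a forest, then rooting its components and using $2|ab|\le ta^2+b^2/t$ on each edge gives
\begin{equation}\label{e:forest}
\pm A_X\le t\deg_X+1/t,\qquad t>0.
\end{equation}

For $p\in\{3,4\}$ and $k\ge7$, let $R_{p,k}$ be the regular tessellation in which $k$ faces of length $p$ meet at each vertex, and let
\[
\rho_p(k):=\rho(R_{p,k}).
\]
A vertex of a finite plane graph is a \emph{boundary vertex} if it lies on the unbounded face, and an \emph{interior vertex} otherwise. A \emph{patch} is a finite plane graph, not necessarily connected, whose interior vertices have degree at least $6$.

\subsection{Geometric results}

\begin{thm}\label{t:patch}
There is $k_0$ such that for all $k\ge k_0$ and all patches $P$ of maximal degree at most $k$,
\[
-\rho_4(k)\le A_P\le\rho_3(k).
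\]
\end{thm}

Both constants are optimal, since the balls of $R_{3,k}$ and of the bipartite graph $R_{4,k}$ are patches. We make no attempt to optimize $k_0$.

\subsection{Spectral consequences}
Let $G$ be a planar graph with Laplacian $\Delta=\deg-A_G$. Let $q:V\to\R$ and $\theta\in(0,1]$ satisfy
\begin{equation}\label{e:q}
D:=\deg+q\ge\theta\deg\qquad\text{and}\qquad D\to\infty.
\end{equation}
Then $\Delta+q$ is bounded from below and its Friedrichs extension $H$ has purely discrete spectrum, see Section~\ref{s:spectral}. We list the eigenvalues of $H$ as $\lm_0\le\lm_1\le\dots$ and the values of $D$ as $d_0\le d_1\le\dots$, both with multiplicity. For $q\ge0$ one can take $\theta=1$. Our main result is the following.

\begin{thm}\label{t:main}
Let $G$ be a planar graph with $\deg\ge6$ outside of a finite set and assume \eqref{e:q}. Then, for all sufficiently large $n$,
\[
d_n-\rho_3\big(\lceil d_n/\theta\rceil\big)\le\lm_n\le d_n+\rho_4\big(\lfloor d_n/\theta\rfloor\big).
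\]
In particular, for the Laplacian on any planar graph with $\deg\to\infty$ and large $n$,
\[
d_n-\rho_3(d_n)\le\lm_n\le d_n+\rho_4(d_n).
\]
\end{thm}

Neither bound can be improved, by however small an amount, on any infinite set of degrees.

\begin{thm}\label{t:optimal}
Let $\theta\in(0,1]$, let $I\subseteq\mathbb N$ be infinite and let $\eta:I\to(0,1)$. There is a planar graph with $\deg\to\infty$ such that, for $q=(\theta-1)\deg$ and infinitely many $k\in I$, there are $n,n'$ with $d_n=d_{n'}=\theta k$ and
\[
\lm_n\le d_n-\rho_3(k)+\eta(k),\qquad \lm_{n'}\ge d_{n'}+\rho_4(k)-\eta(k).
\]
\end{thm}

Inserting the estimates for $\rho_p(k)$ from Lemma~\ref{l:rho} into these two theorems gives an explicit version.

\begin{cor}
If $q\ge0$ in Theorem~\ref{t:main}, then for large $n$
\[
d_n-2\sqrt{\lceil d_n\rceil-1}-2\le\lm_n\le d_n+2\sqrt{d_n+1}.
\]
For the Laplacian on a suitable planar graph these bounds are attained along subsequences up to $O(d_n^{-1})$ and $O(d_n^{-3/2})$, respectively.
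\end{cor}

\begin{rem}
(a) Let $q$ belong to the class $K_\alpha$, $\alpha<1$, of \cite{BGK2}, that is, $q_-\le\alpha(\Delta+q_+)+C$. Testing on single vertices gives $\deg+q+C\ge(1-\alpha)\deg$. So Theorem~\ref{t:main} covers these potentials after a shift, whenever $D\to\infty$.

(b) Theorem~\ref{t:optimal} concerns integer values of $d_n/\theta$, which for the Laplacian are the only ones. At other values we do not claim that the lower bound is exact. The rounding changes it by $O(d_n^{-1/2})$.
\end{rem}

Without the assumption on the degree, the second order term changes.

\begin{thm}\label{t:five}
For every planar graph, \eqref{e:q} implies $|\lm_n-d_n|\le\sqrt{8d_n/\theta}+4$ for large $n$. There are a planar graph with $\deg\ge5$ and a potential $q\ge0$ with $D\to\infty$ such that, for each choice of the sign, $\lm_n=d_n\pm\sqrt{8d_n}+O(1)$ along a subsequence.
\end{thm}

\begin{rem}
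Theorem~\ref{t:five} is a short consequence of a decomposition from \cite{Gon} and an example from \cite{DM}. The statement of \cite[Theorem~1.3]{BGK2} in the arXiv version does not mention the degree assumption used in its proof. This assumption is automatic for $q=0$, but Theorem~\ref{t:five} shows that it cannot be omitted for unbounded $q$.
\end{rem}

\section{The geometry of patches}\label{s:patches}

From now on $k$ is larger than a suitable absolute constant $k_0$, and
\[
\eps:=k^{-1/2},\qquad \delta:=84\eps\le1/9.
\]

\subsection{Triangulations, spanning trees and ladders}

\begin{lemma}\label{l:host}
Every connected patch $P$ is a plane subgraph of a triangulation $T$ of the plane with $\deg_T\ge6$.
\end{lemma}
\begin{proof}
Attach six pendant edges to each boundary vertex in the unbounded face and join their ends by a cycle surrounding $P$. Join a temporary outer vertex to all vertices of this cycle, add edges until the plane graph is maximal, and remove the temporary vertex. The inside of the cycle is now triangulated. Continue outwards by concentric cycles such that each vertex has four neighbors on the next cycle and consecutive vertices share one of them.
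\end{proof}

Fix such a $T$ and any root $v$. We write $|x|=d_T(v,x)$ and $S_r=\{x:|x|=r\}$. The neighbors of $x\in S_r$ in $S_{r+1}$ and $S_{r-1}$ are called \emph{forward} and \emph{backward neighbors}. We use the following known fact \cite[Theorem~3.1(a) and Lemma~3.3]{BGK2}, see also \cite{BP}: \emph{the spheres $S_r$, $r\ge1$, induce nested cycles around $v$, and each $x\ne v$ has one or two backward neighbors.}

Orient these cycles counterclockwise. Since the annuli between them are triangulated, the forward neighbors of $x\ne v$ form an arc of at least two vertices. The last of them is the first forward neighbor of the successor of $x$, and the inner ones have no backward neighbor but $x$. We call all forward neighbors of $x$ except the last one its \emph{children}. All of $S_1$ are children of $v$. This defines the spanning tree of \cite[Theorem~1.2]{BGK2}. The subtrees rooted in $S_1$ are called \emph{branches}.

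Let $x_1\in S_1$ have the successor $y_1$. Let $x_{r+1}$ be the last child of $x_r$ and $y_{r+1}$ the first child of $y_r$. We call the sequence of edges
\[
x_1y_1,\ x_1y_2,\ x_2y_2,\ x_2y_3,\ \dots
\]
the \emph{ladder} between the branches of $x_1$ and $y_1$. Consecutive edges of the ladder span a triangular face. Together with $vx_1y_1$ these faces form a strip from $v$ to infinity.

\begin{lemma}\label{l:tree}
\begin{itemize}
\item[(a)] Each vertex lies on at most four edges outside of the spanning tree. So at most five of its neighbors are not its children.
\item[(b)] If $x\sim y$ and $|x|,|y|\ge j\ge1$, then the ancestors of $x$ and $y$ in $S_j$ are equal or adjacent.
\item[(c)] If $y$ is a vertex of a ladder and $b$ lies in neither of its two branches, then $d_T(y,b)\ge(|y|+|b|)/3$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Two such edges lie within the sphere, one leads forward and at most one leads backward.

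(b) Consecutive vertices of a sphere have equal or consecutive parents, and the parent of a forward neighbor of $x$ is $x$ or its successor. Now iterate.

(c) Every vertex has a child. A vertex with only one backward neighbor has at least two children, the second of which again has only one backward neighbor. Hence each branch meets $S_j$ in an arc of at least $j$ vertices. Consider a path of length $\ell$ from $y$ to $b$ and let $j$ be the minimum of $|\cdot|$ on it. Then $\ell\ge|y|+|b|-2j$. If $j\ge1$, the ancestors in $S_j$ of its vertices start at $x_j$ or $y_j$ and end outside of both branches, so $\ell\ge j$ by (b). Thus $3\ell\ge|y|+|b|$.
\end{proof}

By (a) and \eqref{e:forest}, every subgraph $X$ of a patch of maximal degree at most $k$ satisfies
\begin{equation}\label{e:crude}
\rho(X)\le2\sqrt k+4.
\end{equation}

\subsection{Paths and faces}
Let $F_X(x,y)$ be the sum of $\lm^{-\text{length}}$ over all walks in $X$ from $x$ to $y$ which visit $y$ only at their end. Thus $g_X(x,y)=F_X(x,y)g_X(y,y)$.

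\begin{lemma}\label{l:decay}
Let $X$ be a subgraph of a patch with $g_X(z,z)\le3\eps$ for all $z$. If all paths in $X$ from $x$ to $y$ have length at least $d$, then $F_X(x,y)\le2\delta^d$.
\end{lemma}
\begin{proof}
We may assume that the patch is connected, and we root $T$ at $y$. We first show that there are at most $28^\ell$ paths of length $\ell$ from $x$ to $y$.

A step from $u\in S_r$ goes either to one of at most five non-children, or to a child $w$. In the first case put $j=0$. In the second case encode $w$ by the nearer end of the arc of children of $u$ and by its distance $j\ge0$ from that end. Follow the path from $w$ up to the vertex $w'\in S_{r+1}$ preceding its first return to $S_r$. As $w'$ has a backward neighbor other than $u$, it is the first child of $u$ or not a child of $u$. By Lemma~\ref{l:tree}(b), at least $j$ edges of the path therefore join the subtrees of two different children of $u$. Such an edge determines $u$ as the last common ancestor of its ends. Hence the numbers $j$ of all steps add up to at most $\ell$, and there are at most $7^\ell\binom{2\ell}{\ell}\le28^\ell$ paths.

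By splitting at last visits, a walk counted in $F_X(x,y)$ decomposes into a path $x=z_0,\dots,z_\ell=y$ and closed walks at $z_0,\dots,z_{\ell-1}$. The walks belonging to one path contribute at most $\prod_{i<\ell}g_X(z_i,z_i)\le(3\eps)^\ell$. So $F_X(x,y)\le\sum_{\ell\ge d}\delta^\ell$.
\end{proof}

\begin{lemma}\label{l:faces}
Every bounded face $f$ of a connected patch is bounded by a cycle. If this cycle is longer than $p\in\{3,4\}$ and $z_1,\dots,z_p$ are consecutive on it, then $z_1\not\sim z_p$.
\end{lemma}
\begin{proof}
Suppose the boundary walk of $f$ repeats a vertex $c$. Then some closed curve in $f\cup\{c\}$ encloses vertices, and these are interior. Together with $c$ they span a plane graph in which all vertices but one have degree at least $6$. This contradicts Euler's formula.

A cycle which encloses a vertex has length at least six, since it meets every branch when $T$ is rooted at that vertex. So, if $z_1\sim z_p$, the cycle $z_1\dots z_p$ encloses no vertex. As $f$ has further vertices, it lies outside of this cycle. Then $z_2$ is an interior vertex of degree at most $3$, a contradiction.
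\end{proof}

\section{Regular tessellations}\label{s:regular}

The upper bounds in the next lemma use the familiar weighting argument of Gabber and Galil \cite{GG}. For other estimates of $\rho_p(k)$ see \cite{Z,BCS,DM}.

\begin{lemma}\label{l:rho}
We have
\[
0\le2\sqrt{k-1}+2-\rho_3(k)=O(k^{-1}),\qquad 0\le2\sqrt{k+1}-\rho_4(k)=O(k^{-3/2}).
\]
\end{lemma}
\begin{proof}
Let $c=k-1$ for $p=3$ and $c=k+1$ for $p=4$. We use the standard description of the spheres $S_r$, $r\ge1$, of $R_{p,k}$. They are cyclically ordered, and they induce cycles for $p=3$ and no edges for $p=4$. A vertex has $i\in\{1,2\}$ backward neighbors and an arc of $c-1-i$ forward neighbors. Consecutive vertices share one forward neighbor, and no others are shared.

On an edge from $u$ to a forward neighbor $w$ with $i$ backward neighbors use
\[
2|\ph(u)\ph(w)|\le ic^{-1/2}\ph(u)^2+i^{-1}c^{1/2}\ph(w)^2.
\]
Each vertex collects a weight of at most $2\sqrt c$. For $p=3$ the edges within spheres add $2$. This proves the upper bounds for $\rho_p(k)$.

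Let $\psi_r$ be the function on $S_r$ counting the geodesics from the root, and let $N_r=\|\psi_r\|^2$. Let $r\ge2$, and note that $N_r\ge(c-3)N_{r-1}$. The sum of $(\psi_r(u)-\psi_r(u'))^2$ over consecutive pairs $u,u'$ equals $2N_{r-1}$. The vertices with two backward neighbors contribute at most $4N_{r-1}$ to $N_r$. Hence
\[
N_{r+1}\ge(c-2)N_r-4N_{r-1}+2\sum_{u,u'}\psi_r(u)\psi_r(u')=cN_r-6N_{r-1}.
\]
The unit vectors $e_r=\psi_r/\|\psi_r\|$ thus satisfy
\[
\langle Ae_r,e_{r+1}\rangle=\sqrt{N_{r+1}/N_r}\ge\sqrt{c-6/(c-3)}.
\]
Moreover, $\langle Ae_r,e_r\rangle\ge2-2/(c-3)$ if $p=3$. Testing with $e_2+\dots+e_L$ and letting $L\to\infty$ gives the lower bounds.
\end{proof}

Let $\gamma(\lm)$ be the diagonal value of the Green function of $R_{p,k}$.

\begin{lemma}\label{l:gamma}
For $\lm\ge\rho_p(k)$ we have $\gamma(\lm)\le2\eps$.
\end{lemma}
\begin{proof}
Let $\lm>\rho_p(k)$. By symmetry, $F(x,y)$ has the same value $\beta$ for all $x\sim y$. From $g(x,o)\ge F(x,y)g(y,o)$ we get $g(x,o)\ge\beta^{d(x,o)}\gamma(\lm)$. Since $g(\cdot,o)\in\ell^2$ and $|S_r|\ge(k-5)^r$, it follows that $\beta\le(k-5)^{-1/2}$. The resolvent equation at $o$ and Lemma~\ref{l:rho} yield
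\[
1/\gamma(\lm)=\lm-k\beta\ge\sqrt k/2.
\]
The case $\lm=\rho_p(k)$ follows by monotone convergence.
\end{proof}

\begin{lemma}\label{l:develop}
Let $P$ be a connected patch of maximal degree at most $k$. If all interior vertices have degree $k$ and all bounded faces have length $p$, then $g_P(o,o)\le\gamma(\lm)$ for every vertex $o$.
\end{lemma}
\begin{proof}
Number the edges at each vertex counterclockwise by consecutive elements of $\mathbb Z/k\mathbb Z$. At a boundary vertex, start after a corner of the unbounded face. Then the two edges at each corner of a bounded face have consecutive numbers.

A \emph{frame} is a vertex of $R_{p,k}$ with a counterclockwise numbering of its edges. We transport a frame along an edge of $P$ with the numbers $i$ at its start and $i'$ at its end as follows: traverse the edge $i$ of the frame, and take the frame at its other end in which this edge has the number $i'$. Transport around a bounded face of $P$ runs around a face of $R_{p,k}$ and restores the frame. The bounded faces generate the fundamental group of $P$, so transport depends only on the endpoints of a walk. We obtain a homomorphism $P\to R_{p,k}$ which is injective on the edges at each vertex. It maps distinct closed walks at $o$ to distinct closed walks.
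\end{proof}

\section{Cutting lemmas and comparison of Green functions}\label{s:cut}

Fix $p\in\{3,4\}$. A pair $(P,X)$ is \emph{admissible} if $P$ is a patch of maximal degree at most $k$ and $X$ is a spanning subgraph of $P$, which is bipartite if $p=4$. The edges of $P$ outside of $X$ are called \emph{dead}. Degrees and interior vertices refer to $P$. The aim of this section is the following theorem.

\begin{thm}\label{t:green}
If $(P,X)$ is admissible and $\rho_p(k)\le\lm\le3\sqrt k$, then
\[
g_X(o,o)\le\gamma(\lm)\le2\eps\qquad\text{for all vertices }o.
\]
\end{thm}

In the next two lemmas, $(P,X)$ is admissible, $P$ is connected, $\lm\le3\sqrt k$, and we assume the weaker bound
\begin{equation}\label{e:apriori}
g_X(x,x)\le3\eps\qquad\text{for all }x.
\end{equation}
We fix a vertex $o$ and put $h=g_X(\cdot,o)$, so that $h\ge0$ and $A_Xh\le\lm h$. For a finite graph $Y$ containing $o$ let
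\[
J_Y(\ph)=2\ph(o)-\langle(\lm-A_Y)\ph,\ph\rangle.
\]
If $\lm>\rho(Y)$, then $\max J_Y=g_Y(o,o)$. For $Y=X$ the maximum is attained at $h$.

\subsection{Cutting along a ladder}

\begin{lemma}\label{l:cut}
Assume that every dead edge has an interior endpoint. If there is a dead edge or an interior vertex of degree less than $k$, then there are an admissible pair $(P',X')$ with fewer interior vertices and a function $h'$ such that $J_{X'}(h')\ge J_X(h)$.
\end{lemma}
\begin{proof}
Let $\mu$ be the largest of the following numbers:
\begin{itemize}
\item[(i)] $(k-\deg v)^{1/2}h(v)$, where $v$ is interior and $\deg v<k$,
\item[(ii)] $h(v)$, where $v$ is an endpoint of a dead edge.
\end{itemize}
We will gain $\mu^2/\lm$ from new pendant edges and pay only $O(\eps^2\mu^2)$ to make room for them. Call a vertex $u$ \emph{light} if $h(u)\le5\mu$.\smallskip

\emph{Claim 1: A light interior vertex $u$ has at least six light neighbors in $P$.}
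Neighbors along dead edges are light. If $\deg u\le k/2$, then $h(u)\le\sqrt2\eps\mu$. So each neighbor $w$ in $X$ satisfies $h(w)\le\lm h(u)\le5\mu$, and all of the at least six neighbors of $u$ are light. If $\deg u>k/2$, then $A_Xh(u)\le5\lm\mu$ shows that at most $\lm$ neighbors are not light, and $k/2-\lm\ge6$.\smallskip

\emph{Claim 2: For each light interior vertex $v$ there is a set $Z_v$ of edges of $P$ such that $v$ and all endpoints of edges in $Z_v$ are boundary vertices of $P-Z_v$, and}
\[
\sum_{yy'\in Z_v}h(y)h(y')\le C\eps^2\mu^2
\]
\emph{with an absolute constant $C$.}
Root the triangulation $T$ of Lemma~\ref{l:host} at $v$. Take six light neighbors of $v$ in cyclic order, and let $a$ and $a'$ be the first and the fourth. By Claim~1 and Lemma~\ref{l:tree}(a), every light interior vertex is joined in $P$ to a light child. Starting from $a$ and from $a'$, pass to such children until a boundary vertex is reached. Together with $v$ this gives a path $\Gamma$ in $P$ of light vertices, with at most two vertices in each sphere. Apart from $v$ it lies in the branches of $a$ and $a'$. Close $\Gamma$ to a Jordan curve $\Sigma$ by an arc in the unbounded face of $P$.

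Each of the two arcs of $S_1\setminus\{a,a'\}$ contains two consecutive vertices. They define two ladders, none of whose vertices lie on $\Gamma$. Follow the strip of each ladder from $v$ until it first enters the unbounded face of $P$. Let $Z$ and $Z'$ be the sets of edges of $P$ crossed on the way, including the last one. Deleting either set makes $v$ and the endpoints of the deleted edges boundary vertices.

The two strips leave $v$ on different sides of $\Sigma$, and they do not cross $\Sigma$ before they enter the unbounded face. So $Z$ and $Z'$, with their endpoints, lie in different components of $\R^2\setminus\Sigma$. Let $Z_v$ be one of them whose component does not contain $o$.

Every walk in $X$ from an endpoint $y$ of an edge in $Z_v$ to $o$ meets $\Gamma$. For $b\in\Gamma$, the distance $d=d_T(y,b)$ is at least $1$ and at least $(|y|+|b|)/3$ by Lemma~\ref{l:tree}(c). Hence $\delta^d\le8\delta\,8^{-d}\le8\delta\,2^{-|y|-|b|}$. Splitting walks at their first visit to $\Gamma$ and using Lemma~\ref{l:decay}, we find
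\[
h(y)\le\sum_{b\in\Gamma}F_X(y,b)h(b)\le80\,\delta\mu\,2^{-|y|}\sum_{b\in\Gamma}2^{-|b|}\le240\,\delta\mu\,2^{-|y|}.
\]
Summation along the ladder proves the claim.\smallskip

Suppose $\mu$ is attained in (i) at $v$. Then delete $Z_v$ and attach $k-\deg v$ pendant edges to $v$ in the unbounded face. Suppose instead that $\mu$ is attained in (ii) at the endpoint $v$ of a dead edge $uv$. Then delete $Z_w$ for each interior $w\in\{u,v\}$, delete $uv$, and attach one pendant edge to $v$ in the unbounded face. In both cases we make the same changes to $X$.

All vertices which lost an edge are now boundary vertices. So the new pair is admissible, and it has fewer interior vertices. Extend $h$ to $h'$ by the value $h(v)/\lm$ on the new leaves. Each leaf adds $h(v)^2/\lm$ to $J$, and therefore
\[
J_{X'}(h')-J_X(h)\ge\mu^2/\lm-4C\eps^2\mu^2\ge(\eps/3-4C\eps^2)\mu^2\ge0.\qedhere
\]
\end{proof}

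\subsection{Cutting a long face}
The next proof moves edges towards vertices of large weight, a standard device for Perron vectors in extremal graph theory.

\begin{lemma}\label{l:chord}
Assume that $X=P$, that all interior vertices have degree $k$, and that some bounded face $f$ is longer than $p$. Then there are an admissible pair $(P',P')$ on the same vertex set, without new interior vertices, and a function $h'$ such that $J_{P'}(h')>J_P(h)$.
\end{lemma}
\begin{proof}
Here $h>0$. We first find vertices $u,w$ which are $p-1$ steps apart along $f$ and a neighbor $x$ of $u$ such that
\[
h(u)\ge h(w)\ge h(x).
\]
Let $z_0$ minimize $h$ on $f$, and enumerate the boundary cycle such that $h(z_{-1})\ge h(z_1)$. For $p=3$ take $(u,w,x)=(z_{-1},z_1,z_0)$. For $p=4$ take $(z_{-1},z_2,z_0)$ if $h(z_{-1})\ge h(z_2)$, and $(z_2,z_{-1},z_1)$ otherwise.

By Lemma~\ref{l:faces} we have $u\not\sim w$. Draw the edge $uw$ in $f$. For $p=4$ the graph stays bipartite. If $u$ had degree $k$, delete the old edge from $u$ to a neighbor with the least value of $h$, and call this value $\xi$. Otherwise put $\xi=0$. Do the same at $w$ and call the value $\zeta$. The new graph $P'$ has no new interior vertices, and its interior degrees are at least $k-2$. So $(P',P')$ is admissible.

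Write $a=h(u)$ and $b=h(w)$. From $A_Ph\le\lm h$ we get $\xi\le\min\{b,3\eps a\}$ and $\zeta\le3\eps b$. Let $B=A_{P'}-A_P$, so that $Bh(w)=a-\zeta$. Since $h$ maximizes $J_P$, the function $h'=h+\lm^{-1}(a-\zeta)1_{\{w\}}$ satisfies
\[
J_{P'}(h')-J_P(h)=\langle Bh,h\rangle+\frac{(a-\zeta)^2}{\lm}=2a(b-\xi)-2b\zeta+\frac{(a-\zeta)^2}{\lm}.
\]
If $a\le5b$, this is at least $2b^2(1-18\eps)>0$. If $a>5b$, it is at least $\eps b^2\big((5-3\eps)^2/3-6\big)>0$.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Theorem~\ref{t:green}]
Let $m\ge0$ and assume the theorem for pairs with fewer than $m$ interior vertices. Fix $N$. Let $M(\lm)$ be the maximum of $g_X(o,o)$ over all admissible pairs with at most $m$ interior vertices and at most $N$ vertices, and over all $o$. Only finitely many abstract graphs $X$ occur, so $M$ is continuous with values in $(0,\infty]$. By \eqref{e:crude} we have $M(3\sqrt k)\le2\eps$. In view of Lemma~\ref{l:gamma} and the intermediate value theorem, it suffices to show for $\rho_p(k)\le\lm\le3\sqrt k$ that
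\[
M(\lm)\le3\eps\quad\Longrightarrow\quad M(\lm)\le\gamma(\lm).
\]

So let $M(\lm)\le3\eps$, which gives \eqref{e:apriori}. Among the maximizers $(P,X,o)$ choose one for which $P$ has the least total number of vertices and edges. Then $P$ is connected, since a component of a patch is a patch without new interior vertices. Moreover, no dead edge joins two boundary vertices, since it could be deleted.

If there is a dead edge or an interior vertex of degree less than $k$, then Lemma~\ref{l:cut} and the induction hypothesis give
\[
M(\lm)\le J_{X'}(h')\le g_{X'}(o,o)\le\gamma(\lm).
\]
Otherwise all bounded faces have length $p$, since Lemma~\ref{l:chord} would contradict the maximality. Then Lemma~\ref{l:develop} gives $M(\lm)\le\gamma(\lm)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:patch}]
By Theorem~\ref{t:green}, $\rho(X)<\rho_p(k)$ for all admissible pairs. For the upper bound take $p=3$ and $X=P$. For the lower bound, let $\ph$ be given and let $X$ consist of the edges $xy$ with $\ph(x)\ph(y)<0$. Then $X$ is bipartite and
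\begin{equation}\label{e:sign}
-\langle A_P\ph,\ph\rangle\le\langle A_X|\ph|,|\ph|\rangle,
\end{equation}
so the case $p=4$ applies.
\end{proof}

\section{Patches with a hole}\label{s:rings}

Treating the vertices of small degree as a bounded perturbation would destroy the exact constants. We remove them and unwind the graph around the resulting hole.

A \emph{ring} is a finite plane graph $P$ together with a point $z\notin P$ such that each vertex of degree less than $6$ lies on the unbounded face or on the face containing $z$.

\begin{lemma}\label{l:ring}
Let $P$ be a ring of maximal degree at most $k$ and let $X$ be a spanning subgraph, bipartite if $p=4$. Then, for all $\ph$,
\[
\langle(\rho_p(k)-A_X)\ph,\ph\rangle\ge\tfrac13\sqrt k\,\|\ph\|_\infty^2.
\]
\end{lemma}
\begin{proof}
Let $\lm=\rho_p(k)$ and $z=0\in\mathbb C$. Lift $P$ and $X$ by the exponential map. Let $P_n$ and $X_n$ consist of the lifted vertices and edges which are contained in the strip $|\mathrm{Im}|\le n$.

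Consider a vertex of $P_n$ of degree less than $6$. Either it has lost an edge, and this edge leads out of the strip. Or its projection is joined to $0$ or to $\infty$ by an arc in a face of $P$, and the lift of this arc is unbounded. In both cases it is a boundary vertex. So $(P_n,X_n)$ is admissible.

Let $\tilde x$ be a lift of $x$. A path from $\tilde x$ to $\tilde x+2\pi ij$ projects to a closed walk with winding number $j$. This walk decomposes into cycles and doubly traversed edges, each winding at most once, so its length is at least $|j|$. Lifting closed walks and using Theorem~\ref{t:green} and Lemma~\ref{l:decay}, we get
\[
g_X(x,x)=\lim_{n\to\infty}\sum_{j}g_{X_n}(\tilde x,\tilde x+2\pi ij)\le2\eps\Big(1+4\sum_{j\ge1}\delta^j\Big)\le3\eps.
\]
Thus $\lm>\rho(X)$, and $\ph(x)^2\le g_X(x,x)\langle(\lm-A_X)\ph,\ph\rangle$ by the Cauchy--Schwarz inequality.
\end{proof}

To \emph{split} a vertex means to divide its edges into cyclic intervals, each of size between $6$ and $k$, and to replace the vertex by one new vertex for each interval. Faces only merge under this operation, so rings remain rings. A vertex of degree $m>k$ can always be split into $\lceil m/k\rceil$ vertices, by using intervals of almost equal size.

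\begin{lemma}\label{l:excess}
Let $\lm=\rho_3(k)$ and $24\lm\le\theta k$. Then every ring $P$ satisfies
\[
A_P\le\lm+\theta(\deg_P-k)_+.
\]
\end{lemma}
\begin{proof}
Let $Q_P$ be the quadratic form of the right side minus the left side. It suffices to show $Q_P(\ph)\ge0$ for $\ph\ge0$. We use induction on the number of vertices of degree larger than $k$, starting from Lemma~\ref{l:ring}.

Let $\deg u=k+e$ with $e\ge1$, and put $\sigma=A_P\ph(u)$. The terms of $Q_P(\ph)$ involving $u$ are
\[
(\lm+\theta e)\ph(u)^2-2\sigma\ph(u)\ge-\sigma^2/(\lm+\theta e).
\]
Split $u$, let $\sigma_i$ be the part of $\sigma$ coming from the $i$-th interval, and give the $i$-th new vertex the value $\sigma_i/\lm$. The corresponding terms for the new ring add up to $-\sum_i\sigma_i^2/\lm$, and all other terms are unchanged. So it suffices to find a splitting with
\[
\sum_i\sigma_i^2\ge\frac{\sigma^2}{1+\theta e/\lm}.
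\]

If $\theta e\ge\lm$, use $j=1+\lceil e/k\rceil$ intervals. Then $\sum_i\sigma_i^2\ge\sigma^2/j$ and $j-1\le\max\{1,2e/k\}\le\theta e/\lm$.

If $\theta e<\lm$, then $e<k/24$. Use two intervals of sizes $6e$ and $k-5e$. By averaging, the first can be placed such that $\sigma_1\le6e\sigma/k$. Then
\[
\sigma_2^2\ge\Big(1-\frac{12e}{k}\Big)\sigma^2\ge\Big(1-\frac{\theta e}{2\lm}\Big)\sigma^2\ge\frac{\sigma^2}{1+\theta e/\lm}.\qedhere
\]
\end{proof}

\section{Discrete spectrum, eigenvalue asymptotics and optimality}\label{s:spectral}

By a theorem of Gon\c calves \cite{Gon}, the edges of a finite plane graph can be partitioned into three forests, one of which has maximal degree at most $4$. With \eqref{e:forest} this gives, for all finite plane graphs and all planar graphs,
\begin{equation}\label{e:planar}
\pm A\le t\deg+2/t+4,\qquad t>0.
\end{equation}
Under \eqref{e:q} we obtain for $0<t<\theta$, in the manner of \cite{G,BGK1},
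\begin{equation}\label{e:form}
(1-t/\theta)D-2/t-4\le H\le(1+t/\theta)D+2/t+4.
\end{equation}
In particular, $H$ is bounded from below and has purely discrete spectrum. The finitely supported functions are a form core, so they suffice in the min-max principle.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $K\ne\emptyset$ be a finite connected set containing all vertices of degree less than $6$, and let $e_K$ be the number of edges meeting $K$. The vertices and edges of $G-K$ contained in a large closed disc form a ring $P$, where $z$ is any vertex of $K$. Indeed, a missing edge leads either to $K$ or out of the disc. For a given finitely supported $\ph$, we choose the disc so large that it contains all edges meeting the support. Let $n$ be large and $s=d_n$.\smallskip

\emph{The lower bound.} Let $k=\lceil s/\theta\rceil$. The set $\{D<s\}$ contains $K$ and has at most $n$ elements. So each $(n+1)$-dimensional space of finitely supported functions contains some $\ph\ne0$ vanishing there. On the support of $\ph$,
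\[
D\ge\max\{s,\theta\deg\}\ge s+\theta(\deg-k)_+.
\]
Lemma~\ref{l:excess} gives $\langle H\ph,\ph\rangle\ge(s-\rho_3(k))\|\ph\|^2$. Hence $\lm_n\ge s-\rho_3(k)$.\smallskip

\emph{The upper bound.} Let $k=\lfloor s/\theta\rfloor$. The finite set $W=\{D\le s\}$ has at least $n+1$ elements, all of degree at most $k$. Let $\ph$ be supported in $W$, and put $\ph_0=\ph1_K$ and $\ph_1=\ph-\ph_0$. Split all vertices of $P$ of degree larger than $k$. Since $\ph_1$ vanishes there, this does not affect $\langle A_P\ph_1,\ph_1\rangle$. By \eqref{e:sign} and Lemma~\ref{l:ring} with $p=4$,
\begin{align*}
\langle(\rho_4(k)+A_G)\ph,\ph\rangle&\ge\tfrac13\sqrt k\,\|\ph_1\|_\infty^2+\rho_4(k)\|\ph_0\|^2-2e_K\|\ph\|_\infty^2\\
&\ge\big(\tfrac13\sqrt k-2e_K\big)\|\ph\|_\infty^2\ge0.
\end{align*}
Thus $\langle H\ph,\ph\rangle\le(s+\rho_4(k))\|\ph\|^2$, and hence $\lm_n\le s+\rho_4(k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:optimal}]
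We construct increasing finite connected plane graphs $G_j$. The graph $G_j$ lies in the closed disc of radius $j$ and meets its boundary in a set $L_j$ of leaves. Its other vertices form the set $W_j$. We start with a single point $L_0$ and $W_0=\emptyset$.

Given $G_{j-1}$, choose a large $k=k_j\in I$. Choose $r$ such that the ball of radius $r$ in $R_{p,k}$ has spectral radius at least $\rho_p(k)-\eta(k)/2$ for $p=3,4$. In the next annulus place $|W_{j-1}|+1$ copies of the ball of radius $r+1$ in $R_{3,k}$ and one such ball of $R_{4,k}$. Link them in a chain, starting at a vertex of $L_{j-1}$, by disjoint edges attached to their outermost spheres. The vertices of $L_{j-1}$ and of these spheres lie on the unbounded face. Raise their degrees to $k$ by pendant edges ending on the circle of radius $j$. This defines $G_j$.

The union of all $G_j$ is a planar graph with $\deg=k_j$ on $W_j\setminus W_{j-1}$. For $k=k_j$, $n=|W_{j-1}|$ and $n'=|W_j|-1$ we therefore have $d_n=d_{n'}=\theta k$. Write $\eta=\eta(k)$.

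The Perron vectors of the $n+1$ triangulated balls of radius $r$ have disjoint supports with no edges between them. Hence $\lm_n\le\theta k-\rho_3(k)+\eta$.

Let $H'$ and $H''$ be the compressions of $H$ to $W_j$ and to its complement. The ball in $R_{4,k}$ is bipartite, so the largest eigenvalue of $H'$ lies between $\theta k+\rho_4(k)-\eta/2$ and $2k$. The edges leaving $W_j$ form disjoint stars with at most $k$ edges each, so their adjacency operator has norm at most $\sqrt k$. Therefore,
\[
H\ge(H'-\eta/2)\oplus(H''-2k/\eta).
\]
By \eqref{e:form}, $H''\ge\theta k_{j+1}/2-4/\theta-4$. We choose $k_{j+1}$ so large that the second summand is at least $2k$. The min-max principle then gives $\lm_{n'}\ge\theta k+\rho_4(k)-\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:five}]
The first statement follows from \eqref{e:form} with $t=\sqrt{2\theta/d_n}$ and the min-max principle.

For the example, let $m=100^j$, $j\ge1$. Take a complete $m$-ary tree which is so deep that its spectral radius is at least $2\sqrt m-1$. Replace each vertex by two vertices and each edge by $K_{2,2}$. This is the construction of \cite[Section~6]{DM}. The graph is bipartite, has maximal degree $2m+2$ and has twice the spectral radius of the tree. It can be drawn in the plane by placing the descendants of each pair in a quadrilateral face containing that pair. Glue an icosahedron by one of its vertices to each vertex of degree two. We obtain a finite plane graph $Y_j$ with $5\le\deg\le2m+2$.

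Place the $Y_j$ side by side and join consecutive ones by pairwise disjoint edges. On $Y_j$ put $q=k_j-\deg\ge0$, where $k_j=2m+3$. Then $H$ differs from $\bigoplus_j(k_j-A_{Y_j})$ by an operator of norm $1$. By \eqref{e:planar} and by testing on the doubled tree, the extreme eigenvalues of the $j$-th summand are $k_j\pm\sqrt{8k_j}+O(1)$. By \eqref{e:planar} again, the spectra of the summands lie in disjoint increasing intervals. So the first and the last index $n$ with $d_n=k_j$ give the two subsequences.
\end{proof}

\end{document}
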